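\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\t{\otimes}
\def\ra{\rightarrow}
\def\bA{{\bf A}}
\def\bU{{\bf U}}
\def\bP{{\bf P}}
\def\bS{{\bf S}}
\def\bB{{\bf B}}
\def\bF{{\bf F}}
\def\bJ{{\bf J}}
\def\gn{\mathfrak{n}}
\def\CH{{\cal H}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Tor{{\rm Tor}}
\def\Ext{{\rm Ext}}
\def\lann{{\rm l.ann}}
\def\rann{{\rm r.ann}}
\def\al{{\rm al}}
\def\Ann{{\rm Ann}}

\begin{document}

\title{A Noetherian ring with no bound on the lengths of chains of annihilator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every chain of annihilators in a left and right Noetherian ring is finite. We show that the lengths of these chains need not be bounded, even for annihilators of two-sided ideals. We construct a finitely generated Noetherian algebra in which every finite poset occurs among the annihilator ideals. Its prime radical is a prime ideal of square zero.

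\medskip
{\em Key Words: Noetherian ring, annihilator ideal, Noetherian bimodule, embedding in an Artinian ring, skew group ring, prime radical.}

{\em Mathematics subject classification 2020: 16P40, 16P60, 16D20, 16S35.}

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The ring $U$ and the homology of its modules.
\item Noetherianity of the ring $S$ and of the bimodules $B_n$.
\item Proofs of Theorem \ref{bimod} and Theorem \ref{main}.
\end{enumerate}
\end{abstract}

\section{Introduction}

All rings have 1, and {\em Noetherian} means left and right Noetherian. For a ring $R$ we write:
\begin{itemize}
\item $\lann_R(X)$ and $\rann_R(X)$ for the left and right annihilators of a subset $X$ of $R$ or of an $R$-bimodule;
\item $\al(R)\in\mathbb{N}\cup\{\infty\}$ for the supremum of the lengths of chains of left annihilators of subsets of $R$;
\item $\Ann(R):=\{\lann_R(I)\,|\,I$ is an ideal of $R\}$ for the poset of {\em annihilator ideals}, all of which are two-sided;
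\item $\gn$ for the prime radical of $R$.
\end{itemize}

{\bf The problem of bounding chains of annihilators}. The maps $\lann_R$ and $\rann_R$ are mutually inverse order-reversing bijections between right and left annihilators. So a Noetherian ring satisfies both chain conditions on annihilators, and each chain of annihilators is finite. The problem considered here is the following.

\begin{center}
{\em Is there a bound on the lengths of chains of annihilators in a Noetherian ring?}
\end{center}

If $R$ is a subring of $R'$ then $\al(R)\leq\al(R')$, since $\lann_R(X)=R\cap\lann_{R'}(X)$. Hence a bound exists whenever $R$ embeds in a left or right Artinian ring. This covers commutative Noetherian rings and, by Goldie's Theorem, semiprime Noetherian rings. Dean and Stafford \cite{DS} showed that some Noetherian rings have no such embedding, so this argument is not available in general.

There are counterexamples under weaker hypotheses. Small \cite{Sm} constructed a right Noetherian ring with an infinite descending chain of right annihilators, and Kerr \cite{Ke} constructed a commutative Goldie ring with arbitrarily long finite chains of annihilators. Neither ring is Noetherian on both sides. To our knowledge the problem has remained open for Noetherian rings. We answer it negatively, using two-sided ideals only.

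\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero, or the field of rational functions in four variables over an arbitrary field. There is a finitely generated Noetherian $k$-algebra $R$ with the following properties.
\begin{enumerate}
\item Every finite poset is isomorphic to a subposet of $\Ann(R)$. In particular, $R$ has chains of annihilator ideals of every finite length, and $\al(R)=\infty$.
\item The prime radical $\gn$ of $R$ is a prime ideal and $\gn^2=0$.
\end{enumerate}
\end{theorem}

{\it Remark}. The exponent in statement 2 is the least possible, since $\al(R)<\infty$ for a Noetherian ring with $\gn=0$.

\begin{corollary}\label{emb}
The ring $R$ of Theorem \ref{main} is not a subring of any ring that has a bound on the lengths of chains of annihilators. In particular, it does not embed in a left or right Artinian ring.
\end{corollary}

{\it Proof}. If $R\subseteq R'$ then $\al(R')\geq\al(R)=\infty$. $\Box$

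\medskip
A second consequence of embedding in an Artinian ring is that there are only finitely many prime middle annihilators (Dean \cite{De}). The middle annihilator conjecture asserts this for all Noetherian rings. Theorem \ref{main} does not decide that conjecture.

\medskip
{\bf Annihilators in Noetherian bimodules}. The ring $R$ is the trivial extension of a prime ring by the bimodule in the next theorem.

\begin{theorem}\label{bimod}
Let $k$ be as in Theorem \ref{main}. There are a finitely generated prime Noetherian $k$-algebra $\Lambda$ and a $\Lambda$-bimodule $W$, central over $k$ and finitely generated on each side, with the following property. For every $m\geq 0$ there are elements $r_0,\ldots,r_m\in\Lambda$ and sub-bimodules $W_\Sigma\subseteq W$, indexed by the subsets $\Sigma$ of $\{0,\ldots,m\}$, such that
\begin{enumerate}
\item $W_\Sigma\subseteq W_{\Sigma'}$ whenever $\Sigma\subseteq\Sigma'$;
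\item $r_iW_\Sigma=0$ iff $i\notin\Sigma$.
\end{enumerate}
\end{theorem}

{\bf The construction and its antecedents}. The aim is to realize the Serre duality pairings
$$H^1(\mathbb{P}^1,{\cal O}(-m-2))\times H^0(\mathbb{P}^1,{\cal O}(m))\ra H^1(\mathbb{P}^1,{\cal O}(-2))=k,\quad m\geq 0,$$
inside the multiplication of a single Noetherian ring. Their ranks $m+1$ are unbounded, while their target is fixed. We use a skew group ring $U$ of the group $\mathbb{Z}^4$. The higher group homology of its finitely generated modules is computed by coherent sheaves on $\mathbb{P}^1$, and so is finite dimensional. This makes the endomorphism ring $S$ of a sum of syzygy modules Noetherian, and $\Lambda$ is a polynomial ring over $S$.

Several ingredients come from earlier work. Deducing the Noetherian property from finiteness of $\Hom$ and $\Tor$ groups is the method of Stafford \cite{St} and Rogalski \cite{Ro} for idealizers, and Section \ref{SecS} adapts it to endomorphism rings. Lemma \ref{torus} is an argument with critically dense orbits, as in \cite{ASZ}, \cite{Ro} and \cite{Si}. Inverting the generic linear form $x-ty$ is the device behind Nagata's ring of rational functions. The closest construction is the counterexample to Jacobson's conjecture by Fang and Bell \cite{FB}. It uses a Koszul complex over a ring of difference operators to find a torsion element in the tensor product of a right ideal and a left ideal. We use a tensor of the same kind, in a family over $\mathbb{P}^1$. No theorem from these papers is assumed in the proofs.

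Section \ref{SecU} introduces $U$ and proves the finiteness of homology (Theorem \ref{finite}). Section \ref{SecS} derives the chain conditions (Theorem \ref{noeth}). The long chains are constructed in Section \ref{SecP}.

\section{The ring $U$ and the homology of its modules}\label{SecU}

The goal of this section is Theorem \ref{finite}. We begin with the objects that are used in the rest of the paper.

\medskip
{\bf The group $G$ and the character $\chi$}. Let $G$ be the free abelian group on $g_1,\ldots,g_4$, written multiplicatively, and let $C:=kG$. Fix a homomorphism $\chi:G\ra k^*$ such that
\begin{equation}\label{dense}
\text{if } 0\neq\sum c_gg\in C \text{ then } \sum c_g\chi(g)^j\neq 0 \text{ for all but finitely many } j\in\mathbb{Z}.
\end{equation}

If ${\rm char}\,k=0$, send $g_1,\ldots,g_4$ to $2,3,5,7$. To check (\ref{dense}), apply a $\mathbb{Q}$-linear map $k\ra\mathbb{Q}$ that does not kill all the $c_g$. The numbers $\chi(g)$ are distinct and positive, so a single term dominates when $j\ra\infty$, and likewise when $j\ra-\infty$.

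If $k=k_0(q_1,\ldots,q_4)$, send $g_i$ to $q_i$. After clearing the denominators of the $c_g$, no two of the Laurent polynomials $c_g\chi(g)^j$ have a common monomial when $|j|$ is large, and (\ref{dense}) follows. In both cases $\chi$ is injective.

\medskip
{\bf The rings $\bU$ and $U$}. Let
$$s_g:=x-\chi(g)ty\;\;(g\in G),\qquad \bA:=k[x,y,t^{\pm1}][\,s_g^{-1}\,|\,g\in G\,].$$
The group $G$ acts on $\bA$ by $g(x)=x$, $g(y)=y$ and $g(t)=\chi(g)t$, so that $h(s_g)=s_{hg}$. Let $\bU:=\bA*G$ be the skew group ring, in which $ga=g(a)g$. The elements $x$ and $y$ are central in $\bU$.

Put $\deg x=\deg y=1$ and $\deg t=\deg g=0$. This gives $\mathbb{Z}$-gradings $\bA=\bigoplus A_n$ and $\bU=\bigoplus U_n$. We set
$$U:=U_0=A_0*G.$$
The element $s:=x-ty$ is a unit of degree 1. Hence $U_n=Us^n=s^nU$, and $A_0\simeq\bA/(s-1)$ is Noetherian. The ring $U$ is an iterated skew Laurent extension of the domain $A_0$, so it is a Noetherian domain. The algebra $A_0$ is generated by $t^{\pm1}$ and the elements $y/s_g=g(y/s)$, because $x/s_g=1+\chi(g)ty/s_g$. Therefore $U$ is a finitely generated $k$-algebra, with generators $t^{\pm1}$, $y/s$ and $g_i^{\pm1}$.

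Each $U_n$ is free as a left and as a right $C$-module, any $k$-basis of $A_n$ being a basis. Since $s^{a+b}\in x^a\bA+y^b\bA$, we have
\begin{equation}\label{unit}
1\in x^aA_{-a}+y^bA_{-b}\quad\text{for all } a,b\geq1.
\end{equation}

{\bf The Koszul complex}. Let $0\ra K_4\ra\cdots\ra K_0=C\ra k\ra0$ be the Koszul resolution of the trivial $C$-module $k$ on the regular sequence $g_1-1,\ldots,g_4-1$. Put $\Omega_0:=k$ and $\Omega_i:={\rm im}(K_i\ra K_{i-1})$ for $1\leq i\leq 4$. There are exact sequences
\begin{equation}\label{syz}
0\ra\Omega_{i+1}\ra K_i\ra\Omega_i\ra0,\quad 0\leq i\leq3.
\end{equation}
For a $C$-module $F$, let $F^*:=\Hom_C(F,C)$, $H_i(F):=\Tor_i^C(k,F)$ and $H^i(F):=\Ext^i_C(k,F)$. By (\ref{syz}), $\Tor_1^C(\Omega_i,F)\simeq H_{i+1}(F)$ and $\Ext^1_C(\Omega_i,F)\simeq H^{i+1}(F)$.

The Koszul complex is self-dual, and $\Omega_i^*=\ker(K_i^*\ra K_{i+1}^*)$. Hence $H^i(F)\simeq H_{4-i}(F)$ for all $i$, and
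\begin{equation}\label{dual}
\Omega_i^*\simeq\Omega_{5-i},\qquad K_i^*/\Omega_i^*\simeq\Omega_{4-i},\qquad i=1,2,3.
\end{equation}

{\bf Finiteness of homology}. Two standard results are needed.
\begin{itemize}
\item {\em Generic freeness} \cite[Theorem 14.4]{Ei}. If $X$ is a finitely generated module over a finitely generated commutative algebra over a commutative Noetherian domain $C$, then $X[c^{-1}]$ is a free $C[c^{-1}]$-module for some $0\neq c\in C$.
\item {\em Serre's finiteness theorem} \cite[Theorem III.5.2]{Ha}. The cohomology groups of a coherent sheaf on $\mathbb{P}^1_k$ are finite dimensional over $k$.
\end{itemize}

\begin{lemma}\label{torus}
Let $T:=k[\lambda,t^{\pm1}]*G$, where $g(\lambda)=\lambda$ and $g(t)=\chi(g)t$. If $F$ is a finitely generated left $T$-module then $H_i(F)$ is a finitely generated $k[\lambda]$-module for all $i\geq1$.
\end{lemma}

{\it Proof}. Let $D:=C[\lambda]\subseteq T$, and let $\varphi$ be the $k[\lambda]$-automorphism of $D$ with $\varphi(g)=\chi(g)g$. Then $dt=t\varphi(d)$ for $d\in D$. For a $D$-module $X$, let $X^{(j)}$ denote $X$ with $d$ acting as $\varphi^j(d)$. If $X$ is finitely generated over $D$ then each $H_i(X)$ is finitely generated over $k[\lambda]$, since it is a finitely generated $D$-module on which $G$ acts trivially.

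(i) {\em If $X$ is a finitely generated $D$-module then, for all but finitely many $j\in\mathbb{Z}$, $H_i(X^{(j)})=0$ for all $i\geq1$}: We have $H_i(X^{(j)})\simeq\Tor_i^C(k_j,X)$, where $k_j$ is the one-dimensional module on which $g$ acts as $\chi(g)^{-j}$. Choose $0\neq c\in C$ such that $X[c^{-1}]$ is free over $C[c^{-1}]$. By (\ref{dense}), $c$ acts invertibly on $k_j$ for all but finitely many $j$. For such $j$ and $i\geq 1$,
$$\Tor_i^C(k_j,X)\simeq\Tor_i^C(k_j,X[c^{-1}])=0.$$

Now choose a finitely generated $D$-submodule $E$ of $F$ such that $F=\sum_{j\in\mathbb{Z}}t^jE$, and let $F^+:=\sum_{j\geq0}t^jE$.

(ii) {\em $H_i(F^+)$ is finitely generated over $k[\lambda]$ for $i\geq1$}: Let $E_j:=E+tE+\cdots+t^jE$. For $j\geq1$, let $N_j:=\{v\in E\,|\,t^jv\in E_{j-1}\}$. The $N_j$ form an ascending chain of $D$-submodules of $E$, which stabilizes, and $E_j/E_{j-1}\simeq(E/N_j)^{(j)}$. By (i), the map $H_i(E_{j-1})\ra H_i(E_j)$ is onto for all large $j$. Homology commutes with direct limits, so $H_i(F^+)$ is a factor module of some $H_i(E_j)$.

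(iii) {\em $H_i(F)$ is finitely generated over $k[\lambda]$ for $i\geq1$}: The module $F$ is the ascending union of the $D$-modules $t^{-j}F^+$, $j\geq0$, and
$$t^{-j}F^+/t^{-j+1}F^+\simeq(F^+/tF^+)^{(-j)}.$$
The $D$-module $F^+/tF^+$ is a factor module of $E$. By (ii) and induction on $j$, each $H_i(t^{-j}F^+)$ is finitely generated. By (i), the map $H_i(t^{-j+1}F^+)\ra H_i(t^{-j}F^+)$ is onto for all large $j$. The statement follows on passing to the limit. $\Box$

\begin{theorem}\label{finite}
Let $F$ be a finitely generated left or right $U$-module. Then $\dim_kH_i(F)<\infty$ for $i\geq1$, and $\dim_kH^i(F)<\infty$ for $i\leq3$.
\end{theorem}

{\it Proof}. The two assertions are equivalent since $H^i\simeq H_{4-i}$. The anti-automorphism $ag\mapsto g^{-1}a$ of $U$ preserves $C$ and its augmentation ideal, so we may assume that $F$ is a left module.

Let $\bF:=\bU\t_UF$, a graded $\bU$-module with $\bF_0=F$. Let $\CH_i$ be the quasi-coherent sheaf on $\mathbb{P}^1={\rm Proj}\,k[x,y]$ associated with the graded $k[x,y]$-module $H_i(\bF)$. Localization at a central element commutes with $H_i$. So, for $f\in\{x,y,xy\}$, the module of sections of $\CH_i$ over the open set $f\neq0$ is $H_i(\bF[f^{-1}]_0)$.

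(i) {\em $\CH_i$ is coherent for $i\geq1$}: If $f=y$, put $\lambda:=x/y$ and $\sigma_g:=\lambda-\chi(g)t$. If $f=x$, put $\lambda:=y/x$ and $\sigma_g:=1-\chi(g)t\lambda$. In both cases $M:=\bF[f^{-1}]_0$ is a finitely generated module over
$$\bU[f^{-1}]_0=k[\lambda,t^{\pm1}][\,\sigma_g^{-1}\,|\,g\in G\,]*G.$$
The elements $\sigma_g$ are pairwise comaximal in $k[\lambda,t^{\pm1}]$. Indeed, $\chi$ is injective, and in the two cases we have, respectively,
$$\sigma_g-\sigma_h=(\chi(h)-\chi(g))t\qquad\text{and}\qquad\chi(h)\sigma_g-\chi(g)\sigma_h=\chi(h)-\chi(g).$$

Let $M'$ be the $T$-submodule of $M$ generated by a finite generating set of $M$. Every element of $M/M'$ is killed by a product of elements $\sigma_g$. By the Chinese Remainder Theorem, $M/M'=\bigoplus_{g\in G}M_g$, where $M_g$ consists of the elements killed by a power of $\sigma_g$. Since $hM_g=M_{hg}$, the $C$-module $M/M'$ is free. Hence $H_i(M')\ra H_i(M)$ is onto for $i\geq1$. By Lemma \ref{torus}, $H_i(M)$ is finitely generated over $k[\lambda]$.

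(ii) {\em $\dim_kH_i(F)<\infty$ for $i\geq1$}: The elements $x$ and $y$ generate the unit ideal of $\bA$, so the \v{C}ech sequence of graded $\bU$-modules
$$0\ra\bF\ra\bF[x^{-1}]\oplus\bF[y^{-1}]\ra\bF[(xy)^{-1}]\ra0$$
is exact. The long exact homology sequence of its degree zero part gives exact sequences
$$0\ra H^1(\mathbb{P}^1,\CH_{i+1})\ra H_i(F)\ra H^0(\mathbb{P}^1,\CH_i)\ra0.$$
For $i\geq1$ the outer terms are finite dimensional, by (i) and Serre's theorem. $\Box$

\section{Noetherianity of the ring $S$ and of the bimodules $B_n$}\label{SecS}

In this section Theorem \ref{finite} is converted into chain conditions. Let
$$\Omega:=C\oplus\Omega_1\oplus\Omega_2\oplus\Omega_3,\qquad P:=\Omega\t_CU,\qquad S:=\End_U(P).$$
Thus $P$ is a finitely generated right $U$-module and an $(S,U)$-bimodule. Its dual $P^\vee:=\Hom_U(P,U)$ is a $(U,S)$-bimodule. Since $U$ is flat over $C$, we have $P^\vee\simeq U\t_C\Omega^*$. For $n\in\mathbb{Z}$, define the $S$-bimodule
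$$B_n:=P\t_UU_n\t_UP^\vee.$$
Let $e\in S$ be the projection onto the first summand $U$ of $P$. We identify $eSe=U$, $Se=P$ and $eS=P^\vee$.

\begin{lemma}\label{crit}
Let $X$ be a left $S$-module such that $eX$ is a finitely generated $U$-module. For a $U$-submodule $H$ of $eX$, let $X(H):=\{v\in X\,|\,eSv\subseteq H\}$. If $\dim_kX(H)/SH<\infty$ for every $H$ then $X$ is Noetherian. The symmetric statement holds for right modules.
\end{lemma}

{\it Proof}. Let $X_1\subseteq X_2\subseteq\cdots$ be submodules of $X$. The chain of $U$-modules $eX_i$ stabilizes, say at $H$. For all large $i$ we then have $SH\subseteq X_i\subseteq X(H)$, and so the chain of the $X_i$ stabilizes. $\Box$

\begin{theorem}\label{noeth}
\begin{enumerate}
\item If $F$ is a finitely generated left $U$-module then $P\t_UF$ is a Noetherian left $S$-module.
\item If $F$ is a finitely generated right $U$-module then $\Hom_U(P,F)$ and $F\t_UP^\vee$ are Noetherian right $S$-modules.
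\item $S$ is a finitely generated prime Noetherian $k$-algebra.
\item Each $B_n$ is finitely generated as a left and as a right $S$-module.
\end{enumerate}
\end{theorem}

{\it Proof}. By (\ref{syz}), $\Omega$ is a submodule of the free $C$-module $K':=C\oplus K_0\oplus K_1\oplus K_2$, and $K'/\Omega\simeq\Omega_0\oplus\Omega_1\oplus\Omega_2$. So $P$ is a submodule of the free $U$-module $K'\t_CU$.

1. Let $X:=P\t_UF$, so that $eX=F$. For a submodule $H$ of $F$, the module $SH$ is the image of $P\t_UH$ in $X$. Hence $X/SH\simeq\Omega\t_C(F/H)$. The coordinates of the embedding $P\ra K'\t_CU$ belong to $P^\vee=eS$. So $X(H)/SH$ is contained in
$$\ker\big(\Omega\t_C(F/H)\ra K'\t_C(F/H)\big)\simeq\Tor_1^C(K'/\Omega,F/H)\simeq\bigoplus_{i=1}^3H_i(F/H).$$
This space is finite dimensional by Theorem \ref{finite}, and Lemma \ref{crit} applies.

2. Let $X:=\Hom_U(P,F)$, so that $Xe=F$. For a submodule $H$ of $F$,
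$$X(H)=\{v\in X\,|\,vSe\subseteq H\}=\Hom_U(P,H)=\Hom_C(\Omega,H).$$
The submodule $HS$ contains the restriction to $P$ of every $U$-linear map $K'\t_CU\ra H$. Therefore $X(H)/HS$ is a factor space of
$$\Ext^1_C(K'/\Omega,H)\simeq\bigoplus_{i=1}^3H^i(H).$$
By Theorem \ref{finite} and Lemma \ref{crit}, $X$ is Noetherian.

It remains to show that the natural $S$-linear map $F\t_UP^\vee\ra X$ has finite dimensional kernel. The free module $K'':=C\oplus K_1\oplus K_2\oplus K_3$ maps onto $\Omega$. Composing our map with $X=\Hom_C(\Omega,F)\ra\Hom_C(K'',F)$ gives the natural map $F\t_C\Omega^*\ra F\t_C(K'')^*$. By (\ref{dual}), the kernel of the latter is
$$\Tor_1^C(F,\Omega_3\oplus\Omega_2\oplus\Omega_1)\simeq\bigoplus_{i=2}^4H_i(F),$$
which is finite dimensional.

3. By statement 2 with $F=P$, the ring $S$ is right Noetherian. The case $H=F=P$ of its proof shows that $\dim_kS/SeS<\infty$. The left $S$-module $SeS$ is an image of $P\t_UP^\vee$, so it is Noetherian by statement 1. Hence $S$ is left Noetherian.

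As an algebra, $S$ is generated by a basis of a vector space complement to $SeS$, the idempotent $e$, generators of the algebra $U=eSe$, and generators of the $U$-modules $Se$ and $eS$. All these sets can be chosen finite.

Let $a,b\in S$ be nonzero. Since $P$ is a submodule of a free module, there are $p,p'\in P$ and $\phi\in P^\vee$ such that $a(p)\neq0$ and $\phi(b(p'))\neq0$. Define $c\in S$ by $c(v):=p\phi(v)$. Then $acb(p')=a(p)\phi(b(p'))\neq0$, because $U$ is a domain. So $S$ is prime.

4. Apply statement 1 to $F=U_n\t_UP^\vee$ and statement 2 to $F=P\t_UU_n$. Both modules are finitely generated since $U_n=Us^n=s^nU$. $\Box$

\section{Proofs of Theorem \ref{bimod} and Theorem \ref{main}}\label{SecP}

We first construct the pairings described in the Introduction (Proposition \ref{psi}). They are then transferred to the single bimodule $B_{-2}$.

\medskip
{\bf The graded ring $\bS$ and the graded bimodule $\bB$}. Let
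$$\bP:=\Omega\t_C\bU=P\t_U\bU,\qquad\bP^\vee:=\Hom_\bU(\bP,\bU)\simeq\bU\t_C\Omega^*,\qquad\bS:=\End_\bU(\bP).$$
The ring $\bS$ is $\mathbb{Z}$-graded with $\bS_0=S$. Multiplication by $x$ and by $y$ gives central elements of $\bS$ of degree 1. The tensor product
$$\bB:=\bP\t_\bU\bP^\vee=\bigoplus_{n\in\mathbb{Z}}B_n$$
is a graded $\bS$-bimodule, and the left and right actions of $k[x,y]$ on it agree.

Let $\bJ:=\bS e\bS$. This graded ideal consists of the endomorphisms of $\bP$ that factor through a finitely generated free $\bU$-module. Put
$$\Theta:=\{v\in B_0\,|\,\bJ v=0\}.$$
It is an $S$-sub-bimodule of $B_0$.

Let $I_i:=\Omega_i\t_C\bU$ for $i=1,2$, and let $L:=\bU\t_C\Omega_2$. The modules $I_1$ and $I_2$ are direct summands of $\bP$. Since $\Omega_3^*\simeq\Omega_2$ by (\ref{dual}), $L$ is a direct summand of $\bP^\vee$. So we regard $I_1\t_\bU L$ and $I_2\t_\bU L$ as graded subspaces of $\bB$. As $K_1=C^4$, the sequence (\ref{syz}) gives an embedding $L\subseteq\bU^4$ of left modules and an exact sequence of graded right modules
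\begin{equation}\label{pres}
0\ra I_2\ra\bU^4\stackrel{\rho}{\ra}I_1\ra0.
\end{equation}
The connecting map of (\ref{pres}) identifies $\Tor_1^\bU(I_1,L)$ with
$$Z:=\ker(I_2\t_\bU L\ra\bU^4\t_\bU L)\subseteq\bB.$$

\begin{lemma}\label{Z}
$Z$ is a free $k[x,y]$-module of rank one, generated by an element $z\in\Theta$.
\end{lemma}

{\it Proof}. (i) {\em $Z\simeq\bA^G$ as graded $k[x,y]$-modules}: By definition, $Z=\ker(\Omega_2\t_CL\ra K_1\t_CL)\simeq H_2(L)$. Apply the exact functor $\bU\t_C-$ to (\ref{syz}) with $i=1$ and $i=0$. The middle terms are free left $C$-modules, so
$$H_2(\bU\t_C\Omega_2)\simeq H_3(\bU\t_C\Omega_1)\simeq H_4(\bU\t_Ck).$$
The left $C$-module $\bU\t_Ck$ is $\bA$ with the given action of $G$, and $H_4(\bA)\simeq H^0(\bA)=\bA^G$. All these isomorphisms preserve the grading and the action of the central elements $x$ and $y$.

(ii) {\em $\bA^G=k[x,y]$}: Expand an invariant element as a Laurent series in $t$ over $k(x,y)$. Since $\chi(g_1)$ is not a root of unity, only the constant term can be nonzero. So the element lies in $k(x,y)$. Its denominator in lowest terms divides a product of the irreducible polynomials $t$ and $s_g$, each of which involves $t$. Hence the denominator is constant.

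By (i) and (ii), $Z$ is freely generated by an element $z$ of degree zero.

(iii) {\em $\bJ Z=0$}: It suffices to show that $(\phi\t1)(Z)=0$ in $L$ for every homomorphism $\phi:I_2\ra\bU$. The embedding $L\subseteq\bU^4$ induces a map $I_2\t L\ra I_2\t\bU^4$. Its composite with the injection $I_2\t\bU^4\ra\bU^4\t\bU^4$ factors through $\bU^4\t L$. Hence $Z$ maps to zero in $I_2\t\bU^4$. It follows that $(\phi\t1)(Z)$ maps to zero under $L\subseteq\bU^4$, and so it is zero. $\Box$

\begin{proposition}\label{psi}
For all $a,b\geq1$ there is an element $\psi\in\bS_{-a-b}$ such that, for $f\in k[x,y]$,
\begin{enumerate}
\item if $f\in(x^a,y^b)$ then $\psi f\Theta=0$;
\item if $f\notin(x^a,y^b)$ then $\psi fz\neq0$.
\end{enumerate}
Here $(x^a,y^b)$ denotes the ideal of $k[x,y]$ generated by $x^a$ and $y^b$.
\end{proposition}

{\it Proof}. Consider the Koszul sequence
\begin{equation}\label{kos}
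0\ra I_1\stackrel{\iota}{\ra}I_1\oplus I_1\stackrel{\pi}{\ra}I_1\ra0,\qquad\iota(v):=(y^bv,-x^av),\quad\pi(v,w):=x^av+y^bw.
\end{equation}
Its maps are $\bU$-linear because $x$ and $y$ are central. It is exact because $I_1$ is an $\bA$-module and, by (\ref{unit}), $x^a$ and $y^b$ generate the unit ideal of $\bA$.

Since $\bU^4$ is graded free, there are homomorphisms $\rho_1,\rho_2:\bU^4\ra I_1$, of degrees $-a$ and $-b$, such that $\rho=x^a\rho_1+y^b\rho_2$. The map $(\rho_1,\rho_2)$ sends $I_2=\ker\rho$ into $\ker\pi={\rm im}\,\iota$. So there is a unique homomorphism $\psi:I_2\ra I_1$ such that
\begin{equation}\label{res}
y^b\psi=\rho_1|_{I_2},\qquad x^a\psi=-\rho_2|_{I_2}.
\end{equation}
It has degree $-a-b$. We regard it as an element of $\bS$ that vanishes on the other summands of $\bP$.

1. By (\ref{res}), $x^a\psi$ and $y^b\psi$ factor through $\bU^4$. Hence $\psi f\in\bJ$ for $f\in(x^a,y^b)$, and $\bJ\Theta=0$.

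2. The triple $(\psi,(\rho_1,\rho_2),{\rm id})$ is a morphism from the sequence (\ref{pres}) to the sequence (\ref{kos}). By naturality, the connecting map $Z=\Tor_1^\bU(I_1,L)\ra I_1\t_\bU L$ of (\ref{kos}) is the restriction of $\psi\t1$ to $Z$. So the long exact sequence of (\ref{kos}) contains the exact sequence
$$Z\oplus Z\xrightarrow{\;(x^a,\;y^b)\;}Z\xrightarrow{\;\psi\t1\;}I_1\t_\bU L.$$
Thus $\psi fz=0$ iff $fz\in x^aZ+y^bZ$. By Lemma \ref{Z}, this holds iff $f\in(x^a,y^b)$. $\Box$

\medskip
{\bf Proof of Theorem \ref{bimod}}. Let $\Lambda:=S[\xi_1,\xi_2]$ be the polynomial ring in two central variables. By Theorem \ref{noeth}.(3), it is a finitely generated prime Noetherian $k$-algebra. Let $W$ be the $S$-bimodule
$$W:=B_{-2}\oplus B_{-2}\oplus B_{-2},$$
and let the variables act, in the same way on both sides, by
$$\xi_1(b_0,b_1,b_2):=(b_1,0,0),\qquad\xi_2(b_0,b_1,b_2):=(b_2,0,0).$$
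These are commuting $S$-bimodule endomorphisms, so $W$ is a $\Lambda$-bimodule. It is finitely generated on each side by Theorem \ref{noeth}.(4).

Neither $\Lambda$ nor $W$ depends on $m$. Now fix $m\geq0$, and put $n:=m+2$ and $p_j:=x^jy^{m-j}$ for $0\leq j\leq m$.

(i) {\em The map
$$\gamma:W\ra B_m,\qquad(b_0,b_1,b_2)\mapsto x^nb_1+y^nb_2,$$
is an epimorphism of $S$-bimodules, and $\gamma(\xi_1W)=\gamma(\xi_2W)=0$}: The map $U_{-2}\oplus U_{-2}\ra U_m$, $(u,v)\mapsto x^nu+y^nv$, is a homomorphism of $U$-bimodules. It is onto by (\ref{unit}). Tensoring with $P$ and $P^\vee$ gives the first assertion. The second holds by the definition of the action of $\xi_1$ and $\xi_2$.

(ii) {\em The sub-bimodules $W_\Sigma$}: For $\Sigma\subseteq\{0,\ldots,m\}$, let
$$W_\Sigma:=\gamma^{-1}\Big(\sum_{j\in\Sigma}p_j\Theta\Big).$$
Each $p_j\Theta$ is an $S$-sub-bimodule of $B_m$. By (i), $W_\Sigma$ is an $S$-sub-bimodule of $W$ that contains $\xi_1W+\xi_2W$. So it is a $\Lambda$-sub-bimodule. Statement 1 of the theorem is clear.

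(iii) {\em The elements $r_i$}: For $0\leq i\leq m$, let $\psi_i\in\bS_{-n}$ be the element given by Proposition \ref{psi} for $a=i+1$ and $b=m-i+1$. Then $x^n\psi_i$ and $y^n\psi_i$ lie in $\bS_0=S$, and we set
$$r_i:=(x^n\psi_i)\xi_1+(y^n\psi_i)\xi_2\in\Lambda.$$
For $w=(b_0,b_1,b_2)\in W$,
\begin{equation}\label{act}
r_iw=(x^n\psi_ib_1+y^n\psi_ib_2,\,0,\,0)=(\psi_i\gamma(w),\,0,\,0).
\end{equation}

(iv) {\em $r_iW_\Sigma=0$ iff $i\notin\Sigma$}: By (\ref{act}) and the surjectivity of $\gamma$, we have $r_iW_\Sigma=0$ iff $\psi_ip_j\Theta=0$ for all $j\in\Sigma$. The monomial $p_j$ lies in $(x^{i+1},y^{m-i+1})$ iff $j\neq i$. By Proposition \ref{psi}, $\psi_ip_j\Theta=0$ for $j\neq i$, whereas $\psi_ip_i\Theta$ contains the nonzero element $\psi_ip_iz$. This proves statement 2. $\Box$

\medskip
{\bf Proof of Theorem \ref{main}}. Let $\Lambda$ and $W$ be as in Theorem \ref{bimod}. Let $R:=\Lambda\oplus W$ be the trivial extension, with multiplication
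$$(r,w)(r',w'):=(rr',\,rw'+wr').$$
The ring $R$ is finitely generated as a left and as a right module over $\Lambda$. So it is a finitely generated Noetherian $k$-algebra.

1. Fix $m\geq0$. Each $W_\Sigma$ is an ideal of $R$, so $\mathfrak{a}_\Sigma:=\lann_R(W_\Sigma)$ belongs to $\Ann(R)$. If $\Sigma\subseteq\Sigma'$ then $\mathfrak{a}_\Sigma\supseteq\mathfrak{a}_{\Sigma'}$. If $i\in\Sigma\setminus\Sigma'$ then $r_i\in\mathfrak{a}_{\Sigma'}\setminus\mathfrak{a}_\Sigma$. Therefore
$$\Sigma\subseteq\Sigma'\quad\Longleftrightarrow\quad\mathfrak{a}_\Sigma\supseteq\mathfrak{a}_{\Sigma'}.$$
Passing to complements, we see that the poset of all subsets of $\{0,\ldots,m\}$ embeds in $\Ann(R)$. Every finite poset embeds in the poset of its own subsets, by $u\mapsto\{v\,|\,v\leq u\}$, and so it embeds in $\Ann(R)$. In particular,
$$\mathfrak{a}_\emptyset\supsetneq\mathfrak{a}_{\{0\}}\supsetneq\mathfrak{a}_{\{0,1\}}\supsetneq\cdots\supsetneq\mathfrak{a}_{\{0,\ldots,m\}}$$
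is a chain of annihilator ideals of length $m+1$.

2. The ideal $W$ has square zero and $R/W\simeq\Lambda$ is prime. Hence $\gn=W$. $\Box$

\end{document}
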